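\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\large\bf The Accelerated Universe, the Moon and the Sun}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

Theories that modify gravity at the horizon scale predict an anomalous precession of the lunar perigee. The prediction is derived without the Sun, although the field equation is non-linear and the Earth lies deep inside the solar Vainshtein radius. We remove this assumption. For every stable static Galileon field, including that of the DGP model, we prove that the precession around a spherical body, averaged over orbital orientations, is at least as large as for the isolated body, whatever other matter is present. In the DGP model we compute the solar correction for a test Moon. It starts at order $m^{2/3}$, where $m$ is the ratio of the month to the year. It multiplies the perigee rate by about $1.07$ and makes the node precess. When a quartic Galileon term is present, we solve the static $N$-body problem deep inside the Vainshtein radius for any $N$ and any masses. There the Sun does not decouple: the static anomalous force on the Moon points to the Sun--Earth line and is almost four times the isolated estimate.

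\section{Generalities}

If cosmic acceleration signals a change of gravity beyond a distance $r_c$, the change should leave a trace near massive bodies. The graviton of such a theory has a scalar polarization. Non-linearities suppress its force inside the Vainshtein radius $r_*$ \cite{V}, but only by a power of $r/r_*$. Dvali, Gruzinov and Zaldarriaga \cite{DGZ} estimated what remains around a single spherical source. In the Dvali--Gabadadze--Porrati (DGP) model \cite{DGP} the extra potential is $\varphi=\sqrt{GMr}/r_c$ \cite{G}, and a nearly circular orbit precesses at the rate \cite{DGZ,LS}
\begin{equation}\label{rate0}
\dot\varpi_0=-\frac{3}{8r_c}.
\end{equation}
For the Moon and $r_c=6$ Gpc this amounts to $1.43\times10^{-12}$ radians per orbit.

It was later understood that $\varphi$ obeys a local equation \cite{LPR}, which belongs to the Galileon family \cite{NRT}. For static sources the general member is
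\begin{equation}\label{gal}
F(\partial\partial\varphi)\equiv c_1\sigma_1+c_2\sigma_2+c_3\sigma_3=4\pi G\rho ,
\end{equation}
where $\sigma_j$ is the $j$th elementary symmetric polynomial of the eigenvalues of $\varphi_{ij}=\partial_i\partial_j\varphi$. The spherical solution is screened and free of gradient instabilities for \cite{NRT}
\begin{equation}\label{range}
c_1>0,\qquad c_2>0,\qquad 0\le c_1c_3\le c_2^2 ,
\end{equation}
which we assume throughout. DGP gravity on a flat background has $(c_1,c_2,c_3)=(3,4r_c^2,0)$.

Solutions of (\ref{gal}) cannot be superposed, and much less is known for several bodies. Hiramatsu, Hu, Koyama and Schmidt \cite{HHKS} solved the isolated Earth--Moon problem numerically and found that the lunar mass lowers the DGP precession by about $4\%$. Andrews, Chu and Trodden \cite{ACT} expanded about the solar field and showed that this expansion fails for the Earth--Moon force. White et al.\ \cite{W} computed the field of a fixed Sun--Earth--Moon configuration numerically. Planar and cylindrical sources are known to be less screened than spherical ones \cite{BBD}. Lunar bounds have continued to use an isolated Earth, both for $c_3=0$ and for $c_3>0$ \cite{Brax}, and for $c_3=0$ it has been argued that the Sun can be ignored \cite{K}.

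The aim of this paper is to find the prediction when the source is not isolated. Two facts make this possible. Stability confines $\varphi_{ij}$ to a convex set, so the field equation survives averaging as an inequality. And each of the two non-linear terms, where it dominates, can be solved in the geometry that we need.

Section 2 states the results. Section 3 derives the motion of the lunar perigee and node. Section 4 proves the statements about the field, and section 5 lists the limitations.

\section{Results}

Let $\rho\ge0$ be continuous with compact support. We call a solution of (\ref{gal}) {\it stable} if it is $C^2$, if $\partial^j\varphi=O(r^{-1-j})$ at infinity for $j\le2$, and if the matrix $\partial F/\partial\varphi_{ij}$ is positive definite everywhere. The last condition says that small fluctuations have positive gradient energy.

\medskip\noindent
{\bf (A) The isolated body gives a sharp lower bound.}
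Let $\rho\ge\rho_0$, where $\rho_0(r)\ge0$ is a spherical body of mass $M_0$. The remaining matter is arbitrary. Let $\varphi$ be a stable solution, $\bar\varphi(r)$ its average over spheres centred on the body, and $\varphi_0$ the field of the body alone. Then at every radius outside the body
\begin{equation}\label{floor}
\bar\varphi\,'\ge\varphi_0',\qquad \nabla^2\bar\varphi\ge\nabla^2\varphi_0>0 .
\end{equation}
Consider a Kepler ellipse outside the body. Let $\delta\phi$ be the angle through which $\varphi$, at first order, turns its pericentre about the orbital normal in one revolution. Averaged over orientations of the ellipse, for any eccentricity,
\begin{equation}\label{floor2}
\langle\delta\phi\rangle\le\delta\phi_0<0 ,
\end{equation}
where $\delta\phi_0$ is the value for $\varphi_0$. No expansion in $r/r_*$ is involved. Thus no environment can screen away the effect found in \cite{DGZ}.

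\medskip\noindent
{\bf (B) The DGP prediction with the Sun.}
We use Hill's approximation: the Sun is distant, the Earth's orbit is circular, and the Moon is a test body. Let $n$ and $n'$ be the sidereal mean motions of the Moon and the Sun, let $\mu=GM_\oplus$, and put
\begin{equation}
\kappa=\frac1{2r_c},\qquad m=\frac{n'}{n},\qquad s=\Big(\frac{3\pi m}{2}\Big)^{2/3},\qquad r_0=\Big(\frac{4\mu}{9\pi^2n'^2}\Big)^{1/3}.
\end{equation}
Take the Earth as origin and the Sun--Earth line as $z$ axis. Up to a linear function, $\varphi=\kappa u$, where in units $\mu=r_0=1$
\begin{equation}\label{u}
u=\min_{0<\vartheta<\pi}\left\{\frac{3\vartheta}{2}+\frac{x_\perp^2}{3(\vartheta-\sin\vartheta\cos\vartheta)}+\frac{z^2}{6(\tan\vartheta-\vartheta)}\right\}.
\end{equation}
Define the anomalous rates of the perigee $\varpi$ and the node $\Omega$ as the excess over the Newtonian rates for the same observed $n$ and $n'$. For small eccentricity and inclination,
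\begin{align}
\frac{\delta\dot\varpi}{\dot\varpi_0}={}&1+\Big(m-\frac s8\Big)+\Big(\frac{857}{32}m^2-\frac{189}{64}ms+\frac{27}{1280}s^2\Big)\nonumber\\
&+\Big(\frac{8863}{64}m^3-\frac{14437}{960}m^2s-\frac{3861}{17920}ms^2+\frac{973}{256000}s^3\Big)+O_4,\label{peri}\\
\frac{\delta\dot\Omega}{\dot\varpi_0}={}&\Big(\frac s5-m\Big)\Big(1-\frac34m\Big)+\frac{33}{2800}s^2+O_3.\label{node}
\end{align}
Here $O_j$ denotes terms of total degree at least $j$ in $m$ and $s$.

\medskip\noindent
{\bf (C) The $N$-body law for $c_3>0$.}
Let $M$ be the total mass, and put $g=(3GM/c_3)^{1/3}$ and $r_*=gc_3/c_2$. Let $\mathcal B$ be the ball $|p|\le g$ in the space of accelerations. For bodies of masses $M_i$ at distinct points $x_i$, divide $\mathcal B$ into the cells
\begin{equation}\label{cells}
C_i=\{p\in\mathcal B:\ x_i\cdot p-h_i\ge x_j\cdot p-h_j\ \text{for all }j\},\qquad \frac{|C_i|}{|\mathcal B|}=\frac{M_i}{M}.
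\end{equation}
The constants $h_i$ are chosen to give the stated volumes, and this fixes the cells uniquely. Let $r_*\to\infty$ at fixed $g$, and let the sizes of the bodies tend to zero. Then, along any sequence of stable solutions, the anomalous acceleration of body $i$ tends to minus the centroid of its cell:
\begin{equation}\label{law}
\mathbf a_i=-\frac1{|C_i|}\int_{C_i}p\,d^3p .
\end{equation}

For the Sun, Earth and Moon, let $q$ be the fraction of $M$ in the Earth--Moon pair, $\nu$ the lunar fraction of the pair's mass, and $D$ the distance to the Sun. The isolated estimate is a central acceleration $g_\oplus=q^{1/3}g$. Instead, for $q\to0$ with $r/D\ll q^{1/4}$ and the Moon in a fixed direction off the $z$ axis, the relative acceleration is
\begin{equation}\label{moon4}
\mathbf a\simeq-\Big(\frac{16}{3}\Big)^{1/4}q^{-1/12}\,\frac{8\sin^5\theta}{15\pi\nu(1-\nu)}\;g_\oplus\,\frac{x_\perp}{|x_\perp|},\qquad
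\nu=\frac{8}{3\pi}\int_0^\theta\sin^4t\,dt .
\end{equation}
The distance to the Sun has dropped out, but its mass and direction have not.

\section{Anomalous Precession of the Perigee and the Node}

We derive (\ref{peri}) and (\ref{node}) from the field (\ref{u}), which is established in section 4.3.

\subsection{The potential}

The linear part of the solar field accelerates the Earth and the Moon equally, and the even function $u$ exerts no force on the Earth. Let $\psi$ be the angle between the Moon and the Sun, and let $w=\cos^2\psi$. The Moon moves in the potential
\begin{equation}\label{V}
V=-\frac\mu r-\frac12\tau r^2(3w-1)+\kappa u,\qquad \tau=\frac{GM_\odot}{D^3}.
\end{equation}
The scalar force also changes the length of the year: $n'^2=\tau+\kappa\sqrt\tau$. We set $n=1$ and write $\delta$ for the part of a quantity linear in $\kappa$ at fixed $m$. Then
\begin{equation}\label{tau}
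\tau=m^2-\kappa m,\qquad \dot\varpi_0=-\tfrac34\kappa .
\end{equation}

To expand (\ref{u}), put $\zeta=r/r_0$ and $\vartheta=t\sqrt\zeta$. This gives
\[
\frac{u}{\sqrt{\mu r}}=\min_t\Big\{\frac{3t}2+\frac{1+b_1\zeta t^2+b_2\zeta^2t^4+b_3\zeta^3t^6+\dots}{2t^3}\Big\},
\]
with $b_1=(1-3w)/5$, $b_2=(11-12w)/525$ and $b_3=(34-36w)/23625$. The minimum lies at $t=1+b_1\zeta/12+O(\zeta^2)$, so
\begin{equation}\label{series}
\frac{u}{2\sqrt{\mu r}}=1+\frac{b_1}4\zeta+\Big(\frac{b_2}4-\frac{b_1^2}{96}\Big)\zeta^2+\Big(\frac{b_3}4+\frac{b_1b_2}{48}+\frac{b_1^3}{3456}\Big)\zeta^3+\dots
\end{equation}
At the Kepler radius $\mu^{1/3}$ we have $\zeta=s$. The Sun therefore enters at order $m^{2/3}$, although the ratio of the second derivatives of the separate solar and terrestrial fields is only $m$.

In the ecliptic, $u=u_0(r)+u_2(r)\cos2\psi+\dots$, where
\begin{align}
u_0&=2\sqrt{\mu r}\,\Big(1-\frac{\zeta}{40}+\frac{81\zeta^2}{44800}+\frac{139\zeta^3}{768000}+\dots\Big),\nonumber\\
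u_2&=-2\sqrt{\mu r}\,\Big(\frac{3\zeta}{40}+\frac{39\zeta^2}{11200}+\dots\Big).\label{u02}
\end{align}
The higher harmonics start at order $\zeta^2$.

\subsection{The perigee}

Write $V=V_0+V_2\cos2\psi+\dots$, with
\[
V_0=-\mu/r-\tfrac14\tau r^2+\kappa u_0,\qquad V_2=-\tfrac34\tau r^2+\kappa u_2 .
\]
We use the action--angle variables of $V_0$. Let $J$ be the radial action, $\Lambda$ the sum of $J$ and the angular momentum, $l$ the mean anomaly and $\bar\psi$ the mean elongation. The term $V_2\cos2\psi$ is a sum of cosines with phases $2\bar\psi+jl$. All have frequencies of order one except $j=-2$, whose phase is $2(\varpi-mt)$.

A canonical transformation without small divisors removes the fast terms. To first order in $J$, the Hamiltonian in the frame rotating with the Sun becomes
\begin{equation}\label{K}
K=K_0(\Lambda)+J\,[\,m-A-N-B\cos2(\varpi-mt)\,].
\end{equation}
Here $A$ is the apsidal rate in $V_0$, $B$ is linear in $V_2$, and $N$ is quadratic in $V_2$. We may evaluate $N$ on Kepler orbits, with $m=0$ in the divisors. Indeed $V_2=O(m^2)$ and $\delta V_2=\kappa\,O_1$, so the error in $\delta N$ is $\kappa\,O_4$. The other omitted terms also have variations $\kappa\,O_4$. They are the higher powers of $V_2$, its products with higher harmonics, and the effect of the $O(V_2^2)$ shift of the orbital radius at fixed $n$.

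The equation $\dot\varpi=A+N+B\cos2(\varpi-mt)$ gives the mean rate
\begin{equation}\label{mean}
\dot\varpi=m-\sqrt{(m-A-N)^2-B^2}.
\end{equation}
At $\kappa=0$ we will find $A+N=\frac34m^2+O(m^4)$ and $B=\frac{15}4m^2+O(m^4)$. Hence
\begin{equation}\label{var}
\delta\dot\varpi=\Big(1+\frac{225}{32}m^2+\frac{675}{64}m^3\Big)(\delta A+\delta N)+\Big(\frac{15}4m+\frac{45}{16}m^2\Big)\delta B+\kappa\,O_4 .
\end{equation}

\noindent{\it The coefficient $A$.}
Let $a$ be the radius of the circular orbit of unit angular velocity in $V_0$. Then $A=1-\omega$, where the radial frequency satisfies $\omega^2=1-\frac32\tau+\kappa(u_0''+2u_0'/a)$. At $\kappa=0$ we have $\mu/a^3=1+\frac12m^2$, so $\zeta=s(1-\frac16m^2+\dots)$. With (\ref{tau}) and (\ref{u02}),
\begin{equation}\label{dA}
\frac{\delta A}{\dot\varpi_0}=1-\frac s8+\frac{27s^2}{1280}+\frac{973s^3}{256000}+m+m^2+\frac34m^3-\frac5{48}m^2s+O_4 .
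\end{equation}

\noindent{\it The coefficient $B$.}
Set $a=1$ and $\gamma=(6-\frac12V_0''')/\omega^2$. To second order in the amplitude $e$, an orbit in $V_0$ has $J=\frac12\omega e^2$ and
\[
r=1-e\cos l+\gamma e^2\Big(\frac12-\frac{\cos2l}{6}\Big),\qquad
\psi-\bar\psi=\frac{2e}\omega\sin l+\frac{e^2}{\omega}\Big(\frac\gamma6+\frac34\Big)\sin2l .
\]
The $j=-2$ term of $-\frac34\tau r^2\cos2\psi$ therefore contributes to $B$ the amount
\begin{equation}\label{B}
\frac{3\tau}{2\omega}\Big[\frac14+\frac5{4\omega}+\frac2{\omega^2}-\frac\gamma6\Big(1+\frac1\omega\Big)\Big].
\end{equation}
We need $\delta B$ only through degree two, so in (\ref{B}) we may take $V_0=-\mu/r+2\kappa\sqrt{\mu r}$. Then $\omega=1+\frac34\kappa$ and $\gamma=3-\frac{15}8\kappa$, and (\ref{B}) equals $\tau(\frac{15}4-\frac{231}{32}\kappa)$.

On a Kepler orbit ($\omega=1$, $\gamma=3$), the same expansion shows that a term $vr^\alpha$ in $V_2$ contributes $-\frac14(\alpha+2)(\alpha+3)v$. We apply this to the two terms of $\kappa u_2$ and add the results:
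\begin{equation}\label{dB}
\frac{\delta B}{\dot\varpi_0}=5m-\frac{63}{80}s+\frac{77}8m^2-\frac{1287}{22400}s^2+O_3 .
\end{equation}

\noindent{\it The coefficient $N$.}
On a Kepler orbit write $(r/a)^\alpha\cos2\psi=\sum_jX^\alpha_j\cos(2\bar\psi+jl)$. The standard expansions are
\begin{align*}
\ln(r/a)&=\tfrac14e^2-(e-\tfrac38e^3)\cos l-\tfrac34e^2\cos2l-\tfrac{17}{24}e^3\cos3l+\dots,\\
\psi-\bar\psi&=(2e-\tfrac14e^3)\sin l+\tfrac54e^2\sin2l+\tfrac{13}{12}e^3\sin3l+\dots
\end{align*}
Exponentiating them gives
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
\alpha&X_{-1}&X_0&X_1&X_2\\ \hline
2&-3e+\frac{13}8e^3&1-\frac52e^2&e-\frac{19}8e^3&e^2\\
\frac32&-\frac{11}4e+\frac{251}{128}e^3&1-\frac{49}{16}e^2&\frac54e-\frac{453}{128}e^3&\frac{47}{32}e^2
\end{array}
\]
In Kepler units $a=\Lambda^2$, $e^2=2J/\Lambda-J^2/\Lambda^2$, and the divisors are $(j+2)\Lambda^{-3}$. An ordered pair of terms $vr^\alpha$, $v'r^\beta$ in $V_2$ thus adds to $K$ the second-order term
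\[
-\frac{vv'}4\sum_{j\ne-2}\Big(\partial_\Lambda+\frac{j}{j+2}\,\partial_J\Big)\big(\Lambda^{2\alpha+2\beta+3}X_j^\alpha X_j^\beta\big).
\]
Write $X_j^\alpha X_j^\beta=\delta_{j0}+P_je^2+Q_je^4+\dots$. The part linear in $J$ contributes to $N$ the amount
\[
\frac{vv'}2\sum_{j=-1}^{2}\Big[2(\alpha+\beta+1)P_j+\frac j{j+2}(4Q_j-P_j)\Big].
\]
By the table this is $\frac{140}3vv'$ for $(\alpha,\beta)=(2,2)$, and $\frac{1263}{32}vv'$ for $(2,\frac32)$. The coefficients of $r^2$ and $r^{3/2}$ in $V_2$ are $-\frac34\tau$ and $-\frac3{20}\kappa s$. Hence
\begin{equation}\label{dN}
N=\frac{105}4\tau^2+\frac{11367}{1280}\kappa s\tau+\dots,\qquad
\frac{\delta N}{\dot\varpi_0}=70m^3-\frac{3789}{320}m^2s+O_4 .
\end{equation}

Substituting (\ref{dA}), (\ref{dB}) and (\ref{dN}) in (\ref{var}) gives (\ref{peri}). As a check, at $\kappa=0$ equation (\ref{mean}) gives $\dot\varpi=\frac34m^2+\frac{225}{32}m^3+\frac{4071}{128}m^4+\dots$, the classical series \cite{Brown}.

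\subsection{The node}

Tilt a circular orbit by a small angle $i$. Up to a shift of phase along the orbit, this multiplies $w$ by $1-i^2\sin^2(\Omega-mt)$. Lagrange's equation $\dot\Omega=-(a^2i)^{-1}\partial_i\langle V\rangle$ for the orbit-averaged potential then reads $\dot\Omega=A_z[1-\cos2(\Omega-mt)]$. By (\ref{V}) and (\ref{series}),
\[
A_z=\frac{\langle w\,\partial_wV\rangle}{a^2}=-\frac34\tau-\kappa\Big(\frac{3s}{20}+\frac{99s^2}{11200}+O_3\Big).
\]
The terms omitted by averaging are quadratic in the non-central part of $V$, so their variation is $\kappa\,O_3$. The mean rate is $\dot\Omega=m-\sqrt{m^2-2mA_z}$. At $\kappa=0$ this is the classical $-\frac34m^2+\frac9{32}m^3+\dots$. Its variation is $(1-\frac34m)\,\delta A_z+\kappa\,O_3$, which is (\ref{node}).

\subsection{The numbers}

For the Moon $m=0.07480$ and $s=0.4990$. The successive orders in (\ref{peri}) and the sum in (\ref{node}) are
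\begin{equation}\label{numbers}
\frac{\delta\dot\varpi}{\dot\varpi_0}\simeq1+0.012+0.045+0.012\simeq1.07,\qquad
\frac{\delta\dot\Omega}{\dot\varpi_0}\simeq0.027 .
\end{equation}
For $r_c=6$ Gpc the perigee regresses by $1.53\times10^{-12}$ radians per orbit and the node by $4\times10^{-14}$.

The net solar correction to the perigee is larger than the lunar-mass correction of \cite{HHKS} and has the opposite sign. It results from a partial cancellation. The terms containing $s$, which describe the distortion of the Earth's scalar field, add up to $-0.21$. The remaining corrections add up to $+0.28$, and come mostly from the change (\ref{tau}) in the relation between the tide and the year.

\section{Screening without Spherical Symmetry}

\subsection{Convexity}

Consider the symmetric matrices at which $\partial F/\partial\varphi_{ij}$ is positive definite, and let $\Gamma$ be the connected component that contains $0$. By continuity from infinity, the Hessian of a stable solution lies in $\Gamma$ everywhere.

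We claim that {\it $\Gamma$ and the sets $\Gamma_t=\{H\in\Gamma:F(H)\ge t\}$, $t\ge0$, are convex, and that ${\rm tr}\,H\ge0$ on $\Gamma_0$.} Convexity of this kind is familiar in the theory of Hessian equations \cite{CNS}, and we give a direct proof. A rotation-invariant set of symmetric matrices is convex if its set of eigenvalue triples is convex \cite{Davis}, so we can work with the eigenvalues $\lambda_i$.

For $c_3=0$ put $\xi_i=\lambda_i+c_1/2c_2$. Then $\Gamma$ is given by $\xi_i+\xi_j>0$ for $i\ne j$. On it, $F\ge t$ reads $\sum\xi_i\ge(\sum\xi_i^2+C)^{1/2}$ with a constant $C>0$. Both conditions are convex.

For $c_3>0$ put $\eta=c_2/c_3$, $k=(\eta^2-c_1/c_3)^{1/2}$ and $\xi_i=\lambda_i+\eta$. By (\ref{range}), $0\le k<\eta$. We have
\begin{equation}\label{shift}
F/c_3=\xi_1\xi_2\xi_3-\eta^3-k^2(\lambda_1+\lambda_2+\lambda_3).
\end{equation}
So $\Gamma$ is the convex set $\xi_i>0$, $\xi_i\xi_j>k^2$ ($i\neq j$). On it, $F\ge t$ reads
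\[
\xi_3\ge\frac{t/c_3+(\eta-k)^2(\eta+2k)}{\xi_1\xi_2-k^2}+\frac{k^2}{E},\qquad
E=\frac{\xi_1\xi_2-k^2}{\xi_1+\xi_2-2k}=\xi_1-\frac{(\xi_1-k)^2}{\xi_1+\xi_2-2k}.
\]
The functions $E$ and $(\xi_1\xi_2-k^2)^{1/2}$ are positive and concave on $\Gamma$. The right side is therefore convex, and so is $\Gamma_t$.

Finally, averaging $H\in\Gamma_0$ over rotations shows that $\frac13({\rm tr}\,H)\,I\in\Gamma_0$. Along the multiples of $I$ in $\Gamma$, the function $F$ is strictly increasing and vanishes at $0$. Hence ${\rm tr}\,H\ge0$.

\subsection{Proof of (A)}

For a radial function with $\varphi'=ry$,
\begin{equation}\label{radial}
F=r^{-2}\big(r^3\Pi(y)\big)',\qquad \Pi(y)=c_1y+c_2y^2+\tfrac13c_3y^3 .
\end{equation}
Outside the isolated body, $y_0=\varphi_0'/r$ is the positive root of $\Pi(y_0)=GM_0/r^3$.

The Hessian of $\bar\varphi$ at radius $r$ is an average of rotated Hessians of $\varphi$ at that radius. Each lies in $\Gamma_t$ with $t=4\pi G\rho_0(r)$, and by convexity so does the average. For $y=\bar\varphi\,'/r$ this means
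\[
(r^3y)'\ge0,\qquad \big(r^3\Pi(y)\big)'\ge4\pi Gr^2\rho_0 .
\]
Integrating from the origin gives $y\ge0$ and, outside the body, $\Pi(y)\ge\Pi(y_0)$. Hence $y\ge y_0$.

The second inequality also gives $ry'\ge-3\Pi(y)/\Pi'(y)$, so
\[
\nabla^2\bar\varphi=3y+ry'\ge3\Big(y-\frac{\Pi(y)}{\Pi'(y)}\Big).
\]
For $\varphi_0$ outside the body this is an equality. The function $y-\Pi/\Pi'$ vanishes at $y=0$, and for $y>0$ its derivative $\Pi\,\Pi''/\Pi'^2$ is positive. This proves (\ref{floor}).

The angle $\delta\phi$ is linear in $\varphi$, and it is unchanged when the field and the ellipse are rotated together. Its orientation average is therefore its value for $\bar\varphi$. Let $f$ be the true anomaly. Gauss's equation and an integration by parts give
\[
\langle\delta\phi\rangle=\frac1{GM_0e}\oint r^2\bar\varphi\,'\cos f\,df=-\frac1{GM_0a(1-e^2)}\oint r^4\,\nabla^2\bar\varphi\,\sin^2f\,df .
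\]
Now (\ref{floor2}) follows from (\ref{floor}). Both bounds are attained by the isolated body.

\subsection{The field of the Earth near the Sun}

Deep inside the Vainshtein radius we drop the $c_1$ term, and the DGP equation becomes $\sigma_2(\partial\partial u)=4\pi\mu\,\delta^3(x)$. The solar solution $2\sqrt{GM_\odot r}$ has Hessian ${\rm diag}(n',n',-\frac12n')$ at the Earth. The boundary condition in Hill's approximation is therefore
\begin{equation}\label{bc}
u-\tfrac12n'\big(x_\perp^2-\tfrac12z^2\big)\to{\rm const}\qquad(r\to\infty).
\end{equation}
A Legendre transformation turns $\sigma_2=0$ into Laplace's equation \cite{CF}. Up to a quadratic polynomial, the transform of (\ref{u}) is the axisymmetric member of the two-valued harmonic functions of Donaldson and Yan \cite{Yan}. We check the solution directly, in units $\mu=r_0=1$, where $n'=2/3\pi$.

Define
\[
\ell_1=\ell_2=\tfrac32(\vartheta-\sin\vartheta\cos\vartheta),\quad \ell_3=3(\tan\vartheta-\vartheta),\quad
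R_1=R_2=\frac{\ell_1}{\sin\vartheta},\quad R_3=\ell_3\cot\vartheta ,
\]
and $L=\sum\ell_i=3\sin^3\vartheta/\cos\vartheta$. Differentiation gives
\begin{equation}\label{id}
(1/\ell_i)'=-3/R_i^2,\qquad R_iR_i'=3\ell_i(L-\ell_i)/L .
\end{equation}
The functions $1/\ell_i$ and $R_i$ are analytic on $(0,\pi)$, and each $R_i$ increases from $0$ to $\infty$ with $R_i'>0$.

The bracket in (\ref{u}) is $\frac32\vartheta+\frac12\sum x_i^2/\ell_i$. Its $\vartheta$-derivative is $\frac32(1-\sum x_i^2/R_i^2)$. So for $x\ne0$ it has a unique minimum, at the $\vartheta$ for which $x$ lies on the spheroid with semi-axes $R_i$. It follows that
\[
u_i=\frac{x_i}{\ell_i},\qquad u_{ij}=\frac{\delta_{ij}}{\ell_i}-\frac{3x_ix_j}{S\,R_i^2R_j^2},\qquad S=\sum_i\frac{x_i^2R_i'}{R_i^3}.
\]
The Hessian is a diagonal matrix minus a matrix of rank one. Using (\ref{id}),
\[
\sigma_2=\frac1{\ell_1\ell_2\ell_3}\Big[L-\frac3S\sum_i\frac{x_i^2}{R_i^4}\,\ell_i(L-\ell_i)\Big]=0 ,
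\]
and this extends to $\vartheta=\pi/2$ by continuity.

Near the origin $u\simeq2\sqrt r$ by (\ref{series}), which gives the correct point source. As $\vartheta\to\pi$, the radius grows like $(\pi-\vartheta)^{-1}$, while $\ell_1=\frac32\pi+O((\pi-\vartheta)^3)$ and $\ell_3=-3\pi+O((\pi-\vartheta)^3)$. This gives (\ref{bc}).

Since $\sigma_2=0$ and $1/\ell_1$ is an eigenvalue, $(\nabla^2u)^2=\sum u_{ij}^2>0$. The Laplacian is positive near the origin, hence everywhere. Consequently $\delta_{ij}\nabla^2u-u_{ij}\ge0$, so $u$ lies on the stable branch, $\sigma_1\ge0$, $\sigma_2\ge0$.

Continuous functions on this branch obey a comparison principle \cite{TW}: if $\sigma_2(\partial\partial u)\ge\sigma_2(\partial\partial\tilde u)$ as measures in a bounded domain and $u\le\tilde u$ on its boundary, then $u\le\tilde u$ inside. Applied on large balls, it shows that (\ref{u}) is the only such solution satisfying (\ref{bc}), up to a constant.

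\subsection{Proof of (C)}

Let $c_3>0$, and let the matter lie in $|x|\le d$. Put $\varrho=4\pi G\rho/c_3$, so that $\int\varrho\,d^3x=|\mathcal B|$. Note that $r_*=g/\eta$.

\medskip\noindent{\it Step 1: $|\nabla\varphi|\le g$.}
Let $U_M(r)$ be the field of a point mass $M$, vanishing at infinity. By (\ref{radial}), $0<U_M'<g$, and $U_M(0)$ is finite and proportional to $-M^{2/3}$. The Hessian of $U_M$ lies in $\Gamma$. Indeed its tangential value of $\xi$ is $\xi_t>\eta$, and (\ref{shift}) gives for the radial one
\[
\xi_r\xi_t-k^2=\frac{k^2(\xi_t-k)^2+(\eta-k)^2(\eta+2k)\,\xi_t}{\xi_t^2-k^2}>0 .
\]

Fix a point $x_0$ and a mass $M'$, and subtract the equations for $\varphi$ and $U_{M'}(|x-x_0|)$. For $x\ne x_0$ their difference $\Delta$ satisfies $Z^{ij}\partial_i\partial_j\Delta=4\pi G\rho\ge0$. Here $Z^{ij}$ is the average of $\partial F/\partial\varphi_{ij}$ along the segment between the two Hessians, and it is positive definite because $\Gamma$ is convex. Since $\Delta$ is continuous and vanishes at infinity, the maximum principle gives
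\begin{equation}\label{mp}
\varphi(x)-U_{M'}(|x-x_0|)\le\max\{0,\ \varphi(x_0)-U_{M'}(0)\}.
\end{equation}

The terms $\sigma_2$ and $\sigma_3$ are $O(r^{-6})$ and are divergences with no flux at infinity. Hence $r\varphi\to-GM/c_1$. If $\varphi(x_0)<U_M(0)$, then (\ref{mp}) with $M'$ slightly larger than $M$ gives $\varphi\le U_{M'}$, which contradicts this limit. So $\varphi(x_0)\ge U_M(0)$, and (\ref{mp}) with $M'=M$ gives
\[
\varphi(x)-\varphi(x_0)\le U_M(|x-x_0|)-U_M(0)\le g\,|x-x_0| .
\]

\medskip\noindent{\it Step 2: the field gradients fill the ball.}
Since all $\xi_i>0$, the map $T(x)=\nabla\varphi+\eta x$ is the gradient of a strictly convex function, and so is injective. By (\ref{shift}) and $\nabla^2\varphi\ge0$, its Jacobian satisfies
\[
\det\partial T=\varrho+\eta^3+k^2\nabla^2\varphi\ge\varrho .
\]
Thus $T$ carries $\varrho$ to a density $\tilde\varrho(p)\le1$ of total mass $|\mathcal B|$. By Step 1, $\tilde\varrho$ vanishes for $|p|>g+\eta d$. Therefore
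\begin{equation}\label{L1}
\int|\tilde\varrho-1_{\mathcal B}|\,d^3p=2\int_{|p|>g}\tilde\varrho\,d^3p\le2|\mathcal B|\Big[\Big(1+\frac d{r_*}\Big)^3-1\Big].
\end{equation}
This holds for a source of any shape and for finite $r_*$.

\medskip\noindent{\it Step 3: the limit.}
Call a measure on pairs $(x,p)$ optimal if it maximizes $\int x\cdot p$ among measures with the same two marginals. We use three standard facts about measures supported in a fixed bounded set \cite{Brenier,Villani}. A measure carried by the graph of the gradient of a convex function is optimal. Weak limits of optimal measures are optimal. If the $p$-marginal has a density, the optimal measure is unique and has the form $x=\nabla\Phi(p)$ with $\Phi$ convex.

By the first fact, $\varrho(x)\,\delta^3(p-T(x))$ is optimal. In the limit of (C) its $x$-marginal tends to $\sum_i|\mathcal B|(M_i/M)\,\delta^3(x-x_i)$. By (\ref{L1}) its $p$-marginal tends to $1_{\mathcal B}$. By compactness and the other two facts, it converges to the unique optimal measure with these marginals.

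The function $\nabla\Phi$ takes only the values $x_i$. So $\Phi=\max_i(x_i\cdot p-h_i)$ on $\mathcal B$, and body $i$ is paired with the cell (\ref{cells}). The acceleration of that body is the mass-weighted average of $-\nabla\varphi=-T+\eta x$ over it. As $\eta\to0$ this tends to (\ref{law}).

\subsection{Two and three bodies}

For two bodies the cells are separated by a plane. If the cap $C_2$ has half-angle $\theta$, then $M_2/M=\frac14(2-3\cos\theta+\cos^3\theta)$, and (\ref{law}) gives the attractive force $\frac3{16}Mg\sin^4\theta$.

To obtain (\ref{moon4}), set $g=1$ and $\varepsilon=(16q/3)^{1/4}$, and let the $z$ axis point away from the Sun. The part of $\mathcal B$ not assigned to the Sun has volume $\frac14\pi\varepsilon^4$. It is the union of two caps, whose axes point from the Sun to the Earth and to the Moon. Put
\[
p_\perp=\varepsilon X,\qquad p_z=1-\tfrac12\varepsilon^2Y .
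\]
As $\varepsilon\to0$ the ball becomes $Y\ge|X|^2$. The two axes differ by an angle $O(r/D)\ll\varepsilon$, so both cutting planes become planes of constant $Y$. The volume then fixes the limiting region to be $|X|^2\le Y\le1$.

The wall between the Earth's and the Moon's cells is a plane of constant $x\cdot p$, where $x$ is the position of the Moon. It tends to a plane of constant $t=X\cdot x_\perp/|x_\perp|$. In the limiting region $t$ has the probability density $\frac8{3\pi}(1-t^2)^{3/2}$. The Moon's cell is $t\ge\cos\theta$, with $\theta$ as in (\ref{moon4}).

The first moments of $t$ over the two cells are $\pm\frac8{15\pi}\sin^5\theta$. Dividing by $\nu$ and $1-\nu$ and subtracting gives (\ref{moon4}). The $z$ component is smaller by a factor $O(\varepsilon)$.

For $q=3.04\times10^{-6}$ and $\nu=0.01215$ we have $\varepsilon=0.063$, $r/\varepsilon D=0.04$ and $\theta=0.612$. Equation (\ref{moon4}) then gives $|\mathbf a|\simeq3.9\,g_\oplus$.

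\section{Applicability}

Our results concern equation (\ref{gal}). They cover the DGP model, but not the other non-local form factors considered in \cite{DGZ}, whose non-linear completion is not specified there. On the self-accelerating branch of DGP, $\varphi$ and all anomalous rates change sign \cite{LS}.

Statements (A) and (C) apply to every stable static solution; we have not addressed existence in general. For $c_2^2=c_1c_3$ the equation is of Monge--Amp\`ere type, and a solution exists for every smooth non-negative compact source \cite{CL}. For these couplings the link with optimal transport, and the use of cell centroids in periodic cosmological simulations, are due to \cite{BBM}. What (C) adds is the whole range $0<c_1c_3\le c_2^2$, the identification of the target as a ball for an isolated system, with the bound (\ref{L1}), and the resulting force laws.

Statement (A) bounds the direct effect of $\varphi$ after averaging over orientations. In a particular plane that effect can be smaller, as the term $-s/8$ in (\ref{peri}) shows.

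Equations (\ref{peri}) and (\ref{node}) are perturbation series, and we have no numerical bound on their remainders. The last order kept in the perigee rate contributes about $1\%$. We have neglected the eccentricities, the inclination, the size of the Earth and corrections of order $r/D$. We have also neglected the lunar mass in (B). Its $4\%$ effect \cite{HHKS} must be combined with (\ref{numbers}) for the real Moon, and the cross term is not computed here.

Applying a static field to moving bodies requires the scalar to propagate much faster than they move. We make this standard assumption in (B), where the speeds on the spherical background are of order the speed of light. For $c_3>0$ angular fluctuations are very slow \cite{NRT,ACT}. For that reason we state (\ref{moon4}) as a static force and derive no lunar ranging bound from it.

\section{Conclusion}

In stable Galileon theories the anomalous precession around an isolated body is the least that any environment allows, once orientations are averaged. In DGP gravity the Sun raises the lunar perigee rate by about $7\%$ and adds a precession of the node. With a quartic term it changes both the size and the direction of the static force at leading order.

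\end{document}
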